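\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MCG}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Critv}{Critv}
\DeclareMathOperator{\Int}{Int}

\title{Arbitrarily long mapping class group relations in every even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 2$, we construct a $2n$-dimensional Weinstein domain with a single symplectic mapping class that factors into arbitrarily many right-handed Dehn twists. The proof is an induction on the dimension. Its key ingredient is that every self-equivalence of a Weinstein domain is induced by a product of right-handed Dehn twists in a larger domain. As an application, in each odd dimension at least five we obtain a contact manifold whose Stein fillings have unbounded Euler characteristic.
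\end{abstract}

\maketitle

\section{Introduction}

For a compact symplectic manifold $(W,\omega)$ with boundary, write $\Symp_c(W,\omega)$ for the group of symplectomorphisms supported in the interior. A \emph{positive factorization} of a class $\phi\in\pi_0(\Symp_c(W,\omega))$ expresses $\phi$ as a product of right-handed Dehn twists $\tau_L$ along Lagrangian spheres. Its \emph{length} is the number of twists. We ask which lengths can occur for a single class when $W$ is a Weinstein domain.

The question is tied to the topology of fillings. If $\dim W=2n$, a positive factorization of length $\ell$ determines a Lefschetz fibration over the disc. Its total space is a Weinstein filling of the contact manifold with open book $(W,\phi)$, and has Euler characteristic $\chi(W)+(-1)^{n+1}\ell$. Baykur and Van Horn-Morris \cite{BV1,BV2} found contact $3$-manifolds with arbitrarily large Stein fillings, and surface mapping classes with arbitrarily long positive factorizations. Dalyan, Korkmaz and Pamuk \cite{DKP} then gave a short construction in genus two, based on an identity from \cite{BKM}.

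In dimension four, Oba \cite{Oba} found the first relation between products of different lengths: a product of four twists equals a product of six. Avdek \cite{Avd} found a $4$-dimensional example with five different lengths. He also showed that, in each dimension, every difference of two lengths allowed by parity occurs on some Weinstein domain, which depends on the difference. These results give finitely many lengths for any one class. Our main theorem gives infinitely many.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $k=5\cdot2^n$. There exist a simply connected $2n$-dimensional Weinstein domain $(W,\omega)$, a class $\phi\in\pi_0(\Symp_c(W,\omega))$ and an integer $\ell$ such that, for every $m\geq0$,
\[
\phi=[\tau_{L_{m,1}}\circ\cdots\circ\tau_{L_{m,\ell+km}}]
\]
for some Lagrangian spheres $L_{m,1},\dots,L_{m,\ell+km}\subset W$. The domain $W$ can be chosen to contain any given $2n$-dimensional Weinstein domain as a subdomain.
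\end{theorem}

The known relations fill the gaps in this progression, so that parity is the only restriction on large lengths.

\begin{corollary}\label{cor:all}
For every $n\geq2$, some symplectic mapping class of a $2n$-dimensional Weinstein domain has positive factorizations of all sufficiently large lengths if $n$ is odd, and of all sufficiently large even lengths if $n$ is even. For $n$ even, no class has positive factorizations of both parities.
\end{corollary}

We outline the proof of Theorem \ref{thm:main}. As in \cite{DKP}, it suffices to find products of twists $\phi$ and $P$, with $P$ nonempty, such that $P\phi$ is conjugate to $\phi$. Such a pair on a domain $F$ gives a Lefschetz fibration over a torus. We pull it back by a branched double cover and translate the branch points around the torus. The factorization of $\phi$ lets us make this family constant near the boundary. The result is a domain $U$ of dimension $\dim F+2$, a mapping class $\psi$ and a self-equivalence $g$ of $U$ with $g_*\psi=\psi P'$, where $P'$ is a nonempty product of twists. The map $g$ need not be compactly supported. We show that in a larger domain it is nevertheless induced by a product of twists $\phi'$. Then $P'\phi'$ is conjugate to $\phi'$, and the induction continues. This last step uses an existence theorem of Giroux and Pardon \cite{GP}, so we do not obtain an explicit value of $\ell$.

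Contact manifolds with infinitely many Weinstein fillings were constructed by Oba \cite{ObaFill} in dimensions $4j-1$ and by Zhou \cite{Zhou} in all odd dimensions. Lazarev \cite{Laz} realized any finite number of distinct Euler characteristics. To our knowledge, no contact manifold of dimension at least five was known to have Stein fillings with infinitely many Euler characteristics. Proposition \ref{prop:fillings} provides one in each odd dimension at least five.

\subsection*{Organization of this paper}
Section \ref{sec:prelim} sets up the tools, ending with a description of families of pull-backs of a Lefschetz fibration. Section \ref{sec:realization} realizes self-equivalences by Dehn twists. Section \ref{sec:relations} carries out the induction, proves Theorem \ref{thm:main} and Corollary \ref{cor:all}, and gives the application to fillings.

\subsection*{Conventions and Notations}
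Dimensions are real and surfaces are oriented. Liouville domains are compact and may be disconnected. Lagrangian spheres are exact and parametrized, and Dehn twists are right-handed. A mapping class is \emph{positive} if it is a product of Dehn twists. Products are compositions of maps.

\section{Dehn twists and Lefschetz fibrations}\label{sec:prelim}

\subsection{Symplectic preliminaries}

For a Liouville domain $(W,\lambda)$, let $\Symp^e(W)$ be the group of diffeomorphisms $\varphi$, equal to the identity near $\del W$, such that $\varphi^*\lambda-\lambda$ is the differential of a function vanishing near $\del W$. It contains the Dehn twists. Set $\MCG(W)=\pi_0(\Symp^e(W))$. If $W$ is Weinstein of dimension at least four, then $H^1(W,\del W;\R)=0$, so $\MCG(W)=\pi_0(\Symp_c(W,d\lambda))$.

A \emph{Liouville embedding} $e\colon V\to W$ is a codimension zero embedding such that $e^*\lambda_W-c\lambda_V$ is exact for some locally constant $c>0$. We write $\simeq$ for isotopy through such embeddings. Extension by the identity defines a homomorphism $e_*\colon\MCG(V)\to\MCG(W)$. It depends only on the isotopy class of $e$ and sends Dehn twists to Dehn twists. For $e\in\Symp^e(W)$ it is conjugation by $e$.

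Let $(W_r)_{r\in[0,1]}$ be a smooth family of Liouville domains. The completions are related by a smooth family of exact symplectomorphisms \cite[Proposition 11.8]{CE}. Composing with backward Liouville flows gives smooth families of Liouville embeddings
\[
j_r\colon W_0\to W_r,\qquad j'_r\colon W_r\to W_1,\qquad j_0=\id,\quad j'_1=\id.
\]
The isotopy $j'_rj_r$ shows that $j'_0\simeq j_1$. Hence the isotopy class $g_W$ of $j_1$ is independent of the choices. We call it the \emph{equivalence} induced by the family. The reversed family induces its inverse. A diffeomorphism preserving the Liouville forms also counts as an equivalence.

For smooth families of Liouville embeddings $e_r\colon V_r\to W_r$ and of maps $\psi_r\in\Symp^e(W_r)$, we have
\begin{equation}\label{eq:natural}
g_W\circ e_0\simeq e_1\circ g_V,\qquad (g_W)_*[\psi_0]=[\psi_1].
\end{equation}
The required isotopies are $V_0\to V_r\to W_r\to W_1$ and $(j'_r)_*\psi_r$.

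\begin{definition}
An \emph{extension} is a Liouville embedding isotopic to a finite composition of equivalences and inclusions $V\subset V\cup H$, where $H$ is a Weinstein handle.
\end{definition}

Attaching a Weinstein cobordism gives an extension, because such a cobordism is, up to deformation, a sequence of Weinstein handles (see \cite[Chapters 11--12]{CE} and \cite[Section 6]{GP}).

An equivalence can be moved past a handle. Indeed, given a family $V_r$ and a handle $H_1$ on $V_1$, Gray's theorem transports its framed attaching sphere and gives a family $V_r\cup H_r$. By \eqref{eq:natural},
\begin{equation}\label{eq:move}
(V_0\to V_1\subset V_1\cup H_1)\ \simeq\ (V_0\subset V_0\cup H_0\to V_1\cup H_1).
\end{equation}
Call a Liouville domain \emph{of Weinstein type} if it is equivalent to a Weinstein domain. By \eqref{eq:move}, this property passes from the source of an extension to its target.

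\subsection{Lefschetz fibrations}

By a Lefschetz fibration $\pi\colon(E,\Theta)\to B$ over a surface we mean an exact Lefschetz fibration in the sense of \cite[Section 1.1]{Sei}. Thus the $1$-form $\Theta$ makes the regular fibers Liouville domains, modeled on $(F,\lambda_F)$, and $d\Theta$ is nondegenerate on $\ker d\pi$ everywhere. Near the horizontal boundary, the fibration is a product and $\Theta=\lambda_F$. Near each of the finitely many critical points, $\pi$ is a holomorphic Morse function and $d\Theta$ is K\"ahler. The critical values are distinct. When $B$ is a Riemann surface, we arrange by a diffeomorphism of $B$ that its complex structure is the one used near the critical values.

We use the following known facts.
\begin{itemize}
\item[(L1)] Away from the singular fibers, $E$ is a bundle with structure group $\Symp^e(F)$, and $d\Theta$ defines parallel transport. In a local trivialization, $\Theta=\lambda_F+A+dG$, where $A$ vanishes on the fibers and both $A$ and $G$ vanish near the horizontal boundary \cite[Lemma 1.1]{Sei}. In particular, two such forms on one bundle can be patched by applying a cut-off function on $B$ to the terms $A$ and $G$ of their difference.
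\item[(L2)] The monodromy around a disc containing $k$ critical values is a product of $k$ Dehn twists in $\MCG(F)$. Every product of Dehn twists arises in this way \cite[Sections 1.2--1.3]{Sei}.
\item[(L3)] Every Weinstein domain of dimension at least four is equivalent to the total space of a Lefschetz fibration over a disc with Weinstein fiber \cite[Theorem 1.10 and Remark 1.11]{GP}.
\end{itemize}

The total space is made into a Liouville domain as follows. Suppose the base is a Liouville surface $(Q,\beta)$ with Liouville field $Z_\beta$, and put $\lambda=\Theta+K\pi^*\beta$. At a regular point, let $\mathcal H$ be the $d\Theta$-orthogonal complement of $\ker d\pi$, identified with $TQ$. Write $d\Theta|_{\mathcal H}=a\,d\beta$ and $\Theta|_{\mathcal H}=\iota_b d\beta$. The function $a$ is positive near the critical points, hence bounded below. So $d\lambda$ is symplectic for large $K$, and its Liouville field $Z$ satisfies
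\begin{equation}\label{eq:field}
d\pi(Z)=\frac{KZ_\beta+b}{K+a}.
\end{equation}
For large $K$, the field $Z$ points outward along both boundary faces, and rounding the corner gives a Liouville domain. Different choices give equivalent domains.

If $Q_0\subset\Int Q$ is a union of disjoint closed discs with no critical values on $\del Q_0$, we give it a Liouville form $\beta_0$ with $d\beta_0=d\beta|_{Q_0}$. Then $E|_{Q_0}\subset E$ is a Liouville embedding. The next lemma is standard, but we include a proof because we need arbitrary monodromy.

\begin{lemma}\label{lem:weinstein}
Suppose that $F$ is Weinstein and $Q$ is connected. Then $E|_{Q_0}\subset E$ is an extension. In particular, taking $Q_0=\emptyset$, the domain $E$ is of Weinstein type.
\end{lemma}

\begin{proof}
By \eqref{eq:natural}, we may deform $\Theta$ and the pair $(\beta,\beta_0)$, and increase $K$. The pairs form a convex set. We may therefore assume that $\beta_0=\beta|_{Q_0}$ and that $Z_\beta$ is gradient-like for a Morse function $\rho$ having $Q_0$ as a sublevel set, with no critical point in $\Critv(\pi)$. Let $\Delta$ be a union of small discs around the critical points of $\rho$. By (L1), we can arrange that $\Theta=\lambda_F$ in a trivialization over $\Delta$. Adding an exact form, we also make $\Theta$ vanish at the critical points of $\pi$.

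Let $\rho_F$ be the Weinstein Morse function of $F$. Let $\eta$ be a cut-off function supported in $\Delta$ and equal to $1$ near the critical points of $\rho$. Put
\[
\Phi=\rho\circ\pi+\epsilon\,(\eta\circ\pi)\,\rho_F .
\]
Over $\Delta$, the field $Z$ is the sum of the Liouville fields of $F$ and $Q$. So there $\Phi$ is Morse and $Z$ is gradient-like for it, provided $\epsilon>0$ is small.

Outside $\Delta$, the function $d\rho(Z_\beta)$ has a positive lower bound. At distance $\delta$ from a critical point of $\pi$, horizontal lifts of unit vectors have length $O(\delta^{-1})$, while $\Theta=O(\delta)$. Thus $b$ is bounded and $a=O(\delta^{-2})$. For large $K$, formula \eqref{eq:field} gives $d\Phi(Z)>0$ at regular points of $\pi$, and $d\Phi(Z)\geq \mathrm{const}\cdot\delta^2$ near critical points. At a critical point of $\pi$, the field $Z$ vanishes and $\Phi$ has a nondegenerate critical point. Hence $Z$ is gradient-like for $\Phi$ everywhere.

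Shrink $E|_{Q_0}$ slightly by the backward flow, and consider the cobordism from it to $\del E$. On a collar of $\del E$, replace $\Phi$ by $(1-\eta')\Phi+\eta'M$, where $M>\max\Phi$ and $\eta'$ increases along $Z$ from $0$ to $1$, with positive derivative at $\del E$. Make the corresponding change at the inner boundary. Then $\Phi$ is constant on each boundary and still increases along $Z$, so the cobordism is Weinstein.
\end{proof}

\subsection{Families of pull-backs}

Let $\pi\colon(X,\Theta)\to B$ be a Lefschetz fibration and $(Q,\beta)$ a connected Liouville surface. A smooth map $u\colon Q\to B$ is \emph{admissible at} $q$ if either $u(q)\notin\Critv(\pi)$, or $q\in\Int Q$ and $du_q$ is an orientation-preserving isomorphism. If this holds for all $q$, then $u^*X\to Q$ is a Lefschetz fibration.

Consider a smooth family $u_c\colon Q\to B$ parametrized by a compact surface $C$. An interior point $(c_0,q_0)$ of $C\times Q$ is a \emph{collision} if $u_{c_0}(q_0)\in\Critv(\pi)$ and the family has the local form
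\[
u_c(w)=w^2+c .
\]
Here $c$ and $w$ are positively oriented complex coordinates centered at $c_0$ and $q_0$, and the coordinate on $B$ is holomorphic and centered at the critical value.

\begin{proposition}\label{prop:pullback}
Suppose that $u_c$ is independent of $c$ near $\del Q$, and is admissible except at finitely many collisions, which occur at distinct parameters. Then, for large $K$ and after rounding corners,
\[
\mathcal W=\{(c,q,x)\in C\times Q\times X\mid u_c(q)=\pi(x)\}\longrightarrow C
\]
is a Lefschetz fibration for the form $\Theta+K\beta$. It has one critical point for each collision, and its regular fibers are the total spaces $W_c=u_c^*X$.
\end{proposition}

\begin{proof}
The map $(c,q)\mapsto u_c(q)$ is a submersion over $\Critv(\pi)$, so $\mathcal W$ is smooth. The fiber $W_c$ is cut out transversely at $(q,x)$ unless $(c,q)$ is a collision and $x$ is critical. At such a point, choose holomorphic coordinates with $\pi=\sum x_\nu^2$. Then $(w,x)$ are coordinates on $\mathcal W$, the form $d\Theta+Kd\beta$ is K\"ahler in them, and the projection is the holomorphic Morse function
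\[
c=\textstyle\sum x_\nu^2-w^2 .
\]

We check that one value of $K$ makes all the fibers symplectic at the other points. If $x$ is critical, the tangent space of $W_c$ is $0\oplus T_xX$, which is symplectic. If $x$ is regular, fix an area form $\omega_B$ and write $d\Theta|_{\mathcal H}=a\,\omega_B$. The tangent space is the orthogonal sum of the symplectic subspace $\ker d\pi_x$ and a copy of $T_qQ$. On the latter the form is
\[
K\,d\beta+a(x)\,u_c^*\omega_B .
\]
By compactness of $C\times Q$, we have $u_c^*\omega_B\geq0$ at $q$ whenever $u_c(q)$ is close enough to $\Critv(\pi)$. Thus the second term is nonnegative when $x$ is near a critical point. Elsewhere it is bounded, so the sum is positive for large $K$.

Finally, a neighborhood of $\del W_c$ is independent of $c$, together with its $1$-form. Over a collar of $\del Q$ this is the hypothesis. Near $Q\times\del F$ the form is $\lambda_F+K\beta$. Rounding the corner in the same way for all $c$ gives the required product structure near the horizontal boundary of $\mathcal W$.
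\end{proof}

\begin{remark}\label{rem:pieces}
The construction and proof are local on $Q$, so they also apply in the following setting. Let $X'\to B'$ and $X''\to B''$ be Lefschetz fibrations identified over a circle $S$ of regular values in each base, including their $1$-forms and boundary trivializations. Let $Q=Q'\cup Q''$ be divided along a circle. Suppose that near this circle the maps $u'_c\colon Q'\to B'$ and $u''_c\colon Q''\to B''$ are constant, with the same value $z(c)\in S$. Near the dividing circle both pull-backs involve only the common restriction to $S$. They therefore glue smoothly, together with their forms.
\end{remark}

\section{Realizing equivalences by Dehn twists}\label{sec:realization}

This section proves the following statement.

\begin{theorem}\label{thm:realize}
Let $U$ be a connected domain of Weinstein type with $\dim U\geq4$, and let $g\colon U\to U$ be an equivalence. There exist an extension $j\colon U\to N$ and a positive class $\phi\in\MCG(N)$ with $\phi\circ j\simeq j\circ g$. In particular,
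\[
\phi\,(j_*\psi)\,\phi^{-1}=j_*g_*\psi\qquad\text{for all }\psi\in\MCG(U).
\]
\end{theorem}

We need two lemmas. The first is Lazarev's stacking construction \cite[Theorem 1.1]{Laz}. We recall its proof in order to keep track of the embeddings.

\begin{lemma}\label{lem:stack}
Given extensions $e_1\colon V\to V_1$ and $e_2\colon V\to V_2$, there are extensions $j_1\colon V_1\to N$ and $j_2\colon V_2\to N$ with $j_1e_1\simeq j_2e_2$.
\end{lemma}

\begin{proof}
Call an extension elementary if it involves at most one handle. It suffices to find elementary $j_1,j_2$ when $e_1,e_2$ are elementary, since the general case follows by filling in a rectangular grid of such squares.

If $e_1$ is an equivalence, take $j_1=e_2e_1^{-1}$ and $j_2=\id$, and similarly if $e_2$ is one. Otherwise, by \eqref{eq:move}, we may assume that $e_\nu$ is an inclusion $V\subset V\cup H_\nu$. If $\dim V=2n$, the attaching spheres have dimension at most $n-1$ in a contact manifold of dimension $2n-1$. Moving the second sphere by a generic contact isotopy makes them disjoint. By \eqref{eq:natural}, this changes $e_2$ only by composition with an equivalence. Take the handles thin and set $N=V\cup H_1\cup H_2$.
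\end{proof}

The second lemma uses the double cover branched along a fiber, as in \cite[Section 18]{SeiBook}. It is an analogue of the swap maps on surfaces in \cite{BV2}.

\begin{lemma}\label{lem:swap}
For $U$ as in Theorem \ref{thm:realize}, there are an extension $(e_+,e_-)\colon U\sqcup U\to M$ and a positive class $\sigma\in\MCG(M)$ with $\sigma\circ e_+\simeq e_-$.
\end{lemma}

\begin{proof}
Let $D=\{|z|\leq1/2\}$. By (L3), we may assume that $U=E|_D$, where $\pi\colon E\to\C$ is a Lefschetz fibration with Weinstein fiber and all critical values in $\Int D$. Let $Q=\{|w|\leq3\}$. Choose $\eta\colon Q\to[0,1]$ equal to $1$ for $|w|\leq2$ and to $0$ near $\del Q$, and set
\[
u_c(w)=w^2+\eta(w)c,\qquad |c|\leq1 .
\]
For $|w|\geq2$ we have $|u_c(w)|\geq3$. So the family is admissible except at the collisions $(c,0)$ with $c\in\Critv(\pi)$. Put $M=W_{-1}$. By Proposition \ref{prop:pullback} and (L2), the monodromy $\sigma\in\MCG(M)$ along $c(\theta)=-e^{i\theta}$, $0\leq\theta\leq2\pi$, is positive.

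The map $w_\theta(z)=e^{i\theta/2}\sqrt{1+e^{-i\theta}z}$ embeds $D$ in $Q$ and satisfies $u_{c(\theta)}\circ w_\theta=\id$. Choose a smooth family of Liouville forms $\beta_\theta$ on $D$ with $d\beta_\theta=w_\theta^*d\beta$. Set $U_\theta=(E|_D,\Theta+K\beta_\theta)$, with $K$ large. Then
\[
e_\theta\colon U_\theta\to W_{c(\theta)},\qquad x\mapsto(w_\theta(\pi(x)),x),
\]
is a family of Liouville embeddings. Parallel transport represents the equivalence induced by the family $W_{c(\theta)}$. Hence \eqref{eq:natural} gives $\sigma e_0\simeq e_{2\pi}h$ for an equivalence $h\colon U_0\to U_{2\pi}$.

The images of $e_0$ and $e_{2\pi}$ are the parts of $M$ over the disjoint discs $w_0(D)$ and $-w_0(D)$. By Lemma \ref{lem:weinstein}, $(e_0,e_{2\pi})$ is an extension. Identify $U$ with $U_0$ by an equivalence, and take $e_+=e_0$ and $e_-=e_{2\pi}h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
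Both $(e_+,e_-)$ and $(e_-g^{-1},e_+)$ are extensions $U\sqcup U\to M$. Lemma \ref{lem:stack} gives extensions $j_1,j_2\colon M\to N$ with
\[
j_1e_+\simeq j_2e_-g^{-1},\qquad j_1e_-\simeq j_2e_+ .
\]
Put $j=j_1e_+$ and $\sigma_\nu=(j_\nu)_*\sigma$. The class $\phi=\sigma_2\sigma_1$ is positive, and
\[
\phi j\simeq\sigma_2j_1e_-\simeq\sigma_2j_2e_+\simeq j_2e_-\simeq jg.\qedhere
\]
\end{proof}

\section{Mapping class group relations}\label{sec:relations}

\subsection{Raising the dimension}

For $n,k\geq1$, consider the following statement.

\begin{quote}
$R(n,k)$: there exist a connected $2n$-dimensional Weinstein domain $F$, a positive class $\phi\in\MCG(F)$ and a product $P$ of $k$ Dehn twists such that $P\phi$ is conjugate to $\phi$ in $\MCG(F)$.
\end{quote}

The conditions on $\phi$ and $P$ are preserved by Liouville embeddings. It is therefore enough to verify them on any domain of Weinstein type, since we can add $1$-handles to make it connected. The base of the induction is due to Dalyan, Korkmaz and Pamuk.

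\begin{lemma}\label{lem:base}
$R(1,10)$ holds.
\end{lemma}

\begin{proof}
Let $F$ be a genus two surface with two boundary components. By \cite[Proposition 2.4]{DKP}, its smooth mapping class group contains a relation
\[
\phi_0=(\mu\phi_0\mu^{-1})P .
\]
Here $\phi_0$ and $P$ are products of $12$ and $10$ Dehn twists, $\mu$ is the product of an inverse twist and a twist, and all the curves are nonseparating.

A nonseparating curve can be made exact by a symplectic isotopy with suitable flux, so these words lift to $\MCG(F)$. Moreover, $\MCG(F)$ injects into the smooth mapping class group. Indeed, by Moser's argument, a smooth isotopy from the identity to an element of $\Symp^e(F)$ can be made symplectic. Its flux in $H^1(F,\del F;\R)$ is then zero, so it can be made Hamiltonian \cite[Section 10.2]{MS}. The relation therefore holds in $\MCG(F)$. For $\phi=\mu\phi_0\mu^{-1}$, the class $P\phi$ is conjugate to $\phi P=\phi_0$, and hence to $\phi$.
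\end{proof}

\begin{proposition}\label{prop:step}
$R(n,k)$ implies $R(n+1,2k)$.
\end{proposition}

\begin{proof}
Let $F$, $\phi$ and $P$ be as in $R(n,k)$.

\smallskip\noindent
\textbf{Step 1.} \emph{Fibrations over the plane and the torus.}
Since $\phi$ is positive, (L2) gives a Lefschetz fibration $E\to\C$ with fiber $F$ and the following properties. Its monodromy along $|z|=1$ is $\phi$, its monodromy along $|z|=2$ is $P\phi$, and it has exactly $k$ critical values between these circles.

The two monodromies are conjugate, so the restrictions of $E$ to neighborhoods of the two circles are isomorphic $\Symp^e(F)$-bundles. Glue the ends of $E|_{\{1\leq|z|\leq2\}}$ by such an isomorphism, patching the form near the outer end by (L1). This gives a Lefschetz fibration
\[
X\to T=\C/(\Z+i\Z)
\]
with $k$ critical values $z_1,\dots,z_k$. We identify the base with $T$ so that the unit circle becomes $\R/\Z$. Let $\zeta(t)$ be the point of the unit circle corresponding to $t\in\R/\Z$. Then $X|_{\R/\Z}$ and $E|_{\{|z|=1\}}$ are identified, as required in Remark \ref{rem:pieces}.

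\smallskip\noindent
\textbf{Step 2.} \emph{A family of maps.}
Choose $p_1,p_2\in T$ off the circle $i\R/i\Z$ so that the $2k$ points $z_\nu-p_l$ are distinct and lie off $\R/\Z$. Let $f\colon\Sigma\to T$ be a holomorphic double cover branched at $p_1$ and $p_2$, with trivial monodromy along $i\R/i\Z$. Fix a lift of that circle, and let $q_0$ be the point on it with $f(q_0)=0$.

Take a vector field on $\Sigma$ that lifts the constant field $-i$ near this lifted circle and vanishes near the ramification points. Its flow $h_s$ satisfies
\begin{equation}\label{eq:flow}
f(h_s(q_0))=-is,\qquad h_1=\id\ \text{ on a disc }\Delta\text{ around }q_0 .
\end{equation}

Let $D=\{|z|\leq3\}$, and let $\eta$ be a cut-off function equal to $1$ for $|z|\leq2$ and to $0$ near $\del D$. Let $\xi_t$ be the time-one flow of the vector field $z\mapsto\eta(z)\zeta(t)$. This is a loop of diffeomorphisms of $D$, equal to the identity near $\del D$, with $\xi_t(0)=\zeta(t)$.

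Form the connected sum $Q=\Sigma\#D=Q'\cup Q''$ at $q_0$ and $0$. Here $Q'$ is $\Sigma$ with a small open disc inside $\Delta$ removed, and $Q''$ is $D$ with a small open disc removed. Choose a smooth map $\kappa'\colon Q'\to\Sigma$ that collapses a closed collar of $\del Q'$ to $q_0$, maps the rest diffeomorphically onto $\Sigma\setminus\{q_0\}$, and is the identity outside $\Delta$. Choose $\kappa''\colon Q''\to D$ in the same way, collapsing a collar of the inner boundary to $0$.

For $c=t+is$ in the annulus $C=\R/\Z\times[0,1]$, define
\[
u'_c=f\circ h_s\circ\kappa'+c\ \colon Q'\to T,\qquad
u''_c=\xi_t\circ\kappa''\ \colon Q''\to\C .
\]
By \eqref{eq:flow}, near $Q'\cap Q''$ these maps are constant with the corresponding values $t$ and $\zeta(t)$. Near $\del Q$, the map $u''_c$ is independent of $c$.

The collapsed collars map to regular values. Away from them, both maps are orientation-preserving local diffeomorphisms, except at the two ramification points of $f$. Near those points, $u'_c(w)=p_l+w^2+c$ in a holomorphic coordinate $w$. Thus the family is admissible except at exactly $2k$ collisions, one for each $c\in\Int C$ representing a point $z_\nu-p_l$.

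Pull back $X$ by $u'_c$ and $E$ by $u''_c$. By Proposition \ref{prop:pullback} and Remark \ref{rem:pieces}, we obtain a Lefschetz fibration $\mathcal W\to C$ with $2k$ critical points. Its fiber $U=W_0$ is the total space of a Lefschetz fibration over $Q$ with fiber $F$. It is connected, has dimension $2n+2$, and is of Weinstein type by Lemma \ref{lem:weinstein}.

\smallskip\noindent
\textbf{Step 3.} \emph{The two boundary monodromies.}
Let $\psi_0\in\MCG(W_0)$ and $\psi_1\in\MCG(W_i)$ be the monodromies along $s=0$ and $s=1$, in the direction of increasing $t$. Let $\gamma\colon W_0\to W_i$ be parallel transport along an embedded arc from $0$ to $i$ avoiding the critical values. Set $\psi=\gamma^{-1}\psi_1\gamma$. Cutting $C$ along the arc gives a disc with boundary monodromy $\psi^{-1}\psi_0$. By (L2),
\begin{equation}\label{eq:difference}
\psi_0=\psi P'\quad\text{in }\MCG(U),
\end{equation}
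where $P'$ is a product of $2k$ Dehn twists.

Next we show that an equivalence carries $\psi$ to $\psi_0$. Let $h\colon Q\to Q$ equal $h_1$ on $Q'$ and the identity on $Q''$. By \eqref{eq:flow}, it is a diffeomorphism and $\kappa'h=h_1\kappa'$. Since $i=0$ in $T$, we have
\[
u'_{t+i}=u'_t\circ h,\qquad u''_{t+i}=u''_t\circ h .
\]
So $(q,x)\mapsto(h(q),x)$ identifies the family over $s=1$ with the family over $s=0$. It pulls $\Theta+K\beta$ back to $\Theta+Kh^*\beta$.

The forms $\beta_r=(1-r)\beta+rh^*\beta$ are Liouville forms on $Q$, because $h$ preserves orientation and is the identity near $\del Q$. We may assume that $K$ was chosen large enough for all of them. The monodromies along $s=1$ for the forms $\Theta+K\beta_r$ vary smoothly with $r$. For $r=0$ the monodromy is $\psi_1$, and for $r=1$ it corresponds to $\psi_0$ under the identification above. By \eqref{eq:natural}, there is an equivalence $W_i\to W_0$ carrying $\psi_1$ to $\psi_0$. Composing it with $\gamma$ and using \eqref{eq:difference}, we obtain an equivalence $g\colon U\to U$ with
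\[
g_*\psi=\psi P' .
\]

\smallskip\noindent
\textbf{Step 4.} \emph{The new relation.}
Apply Theorem \ref{thm:realize} to $g$, obtaining an extension $j\colon U\to N$ and a positive class $\phi'\in\MCG(N)$. Denote the images of $\psi$ and $P'$ under $j_*$ by the same letters. Then $\phi'\psi\phi'^{-1}=\psi P'$, that is,
\[
\psi^{-1}\phi'\psi=P'\phi' .
\]
As $N$ is of Weinstein type, this proves $R(n+1,2k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:base} and Proposition \ref{prop:step} give $R(n,k)$ with $k=5\cdot2^n$. Take the disjoint union of the resulting domain with the given Weinstein domain, and attach $1$-handles to make it connected. Since $n\geq2$, the fundamental group is generated by loops in the boundary. Represent finitely many generators by disjoint isotropic circles and attach Weinstein $2$-handles along them.

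We obtain a simply connected Weinstein domain $W$, a positive class $\phi$, a product $P$ of $k$ twists and a class $\mu\in\MCG(W)=\pi_0(\Symp_c(W,\omega))$ with
\[
\phi=\mu P\phi\mu^{-1}.
\]
A conjugate of a Dehn twist is a Dehn twist. Substituting a positive factorization of $\phi$ into the right-hand side therefore gives another one with exactly $k$ more factors. Start with any positive factorization, of length $\ell$, and repeat this $m$ times.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Set $d=1$ for $n$ odd and $d=2$ for $n$ even. There is a $2n$-dimensional Weinstein domain $V$ with a class $\alpha$ having positive factorizations of lengths $p$ and $p+d$, for some $p$. For $n=2$ this is \cite[Theorem 1.1]{Oba}, and in general it is \cite[Theorem 2.3.1]{Avd}.

Choose $W\supset V$ as in Theorem \ref{thm:main}. The class $\phi^2\alpha^k$ has positive factorizations of all the lengths
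\[
2\ell+kp+km+dj,\qquad m\geq0,\quad 0\leq j\leq k .
\]
Since $k$ is even, these include all multiples of $d$ from $2\ell+kp$ on.

For $n$ even, a Dehn twist acts on middle-dimensional rational homology as a reflection, with determinant $-1$. The parity of the length is therefore determined by the class, as observed in \cite[Lemma 2.2.1]{Avd}.
\end{proof}

\subsection{Application of Theorem \ref{thm:main}}

\begin{proposition}\label{prop:fillings}
For every $n\geq2$, there is a closed contact $(2n+1)$-manifold with simply connected Stein fillings $X_m$, $m\geq0$, such that
\[
\chi(X_m)=\chi(X_0)+(-1)^{n+1}\,5\cdot2^n\,m
\qquad\text{and}\qquad b_{n+1}(X_m)\to\infty .
\]
\end{proposition}

\begin{proof}
Let $X_m$ be the total space of the Lefschetz fibration over the disc given by the factorization of length $\ell+km$ in Theorem \ref{thm:main}. All these fibrations have boundary monodromy $\phi$. By (L1), they can be made to agree near the boundary circle. Hence, by Gray's theorem, all the $\del X_m$ are contactomorphic. Each $X_m$ is of Weinstein type by Lemma \ref{lem:weinstein}, so it can be deformed to a Stein domain \cite[Theorem 1.1(a)]{CE}.

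Up to homotopy, $X_m$ is obtained from $W$ by attaching $\ell+km$ cells of dimension $n+1$. Thus it is simply connected, has the stated Euler characteristic, and satisfies $b_{n+1}(X_m)\geq\ell+km-b_n(W)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avd} R. Avdek, \emph{Symplectic mapping class relations from pencil pairs}, arXiv:2404.08484.

\bibitem{BKM} R. \.I. Baykur, M. Korkmaz and N. Monden, \emph{Sections of surface bundles and Lefschetz fibrations}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{BV1} R. \.I. Baykur and J. Van Horn-Morris, \emph{Families of contact 3-manifolds with arbitrarily large Stein fillings}, J. Differential Geom. 101 (2015).

\bibitem{BV2} R. \.I. Baykur and J. Van Horn-Morris, \emph{Topological complexity of symplectic 4-manifolds and Stein fillings}, J. Symplectic Geom. 14 (2016).

\bibitem{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

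\bibitem{DKP} E. Dalyan, M. Korkmaz and M. Pamuk, \emph{Arbitrarily long factorizations in mapping class groups}, Int. Math. Res. Not. (2015); arXiv:1309.3778.

\bibitem{GP} E. Giroux and J. Pardon, \emph{Existence of Lefschetz fibrations on Stein and Weinstein domains}, Geom. Topol. 21 (2017); arXiv:1411.6176.

\bibitem{Laz} O. Lazarev, \emph{Maximal contact and symplectic structures}, J. Topol. 13 (2020); arXiv:1810.11728.

\bibitem{MS} D. McDuff and D. Salamon, \emph{Introduction to symplectic topology}, 3rd ed., Oxford Univ. Press, 2017.

\bibitem{ObaFill} T. Oba, \emph{Higher-dimensional contact manifolds with infinitely many Stein fillings}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem{Oba} T. Oba, \emph{A four-dimensional mapping class group relation}, arXiv:2106.10914.

\bibitem{Sei} P. Seidel, \emph{A long exact sequence for symplectic Floer cohomology}, Topology 42 (2003); arXiv:math/0105186.

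\bibitem{SeiBook} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Math. Soc., 2008.

\bibitem{Zhou} Z. Zhou, \emph{A note on contact manifolds with infinite fillings}, arXiv:2304.11804.

\end{thebibliography}

\end{document}
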